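\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\cI{{\mathcal I}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Szeg\H{o} equation with a nonlinear perturbation]{The cubic Szeg\H{o} equation with a nonlinear perturbation: non-integrability and arbitrary growth of Sobolev norms}
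\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian equation
\[i\partial_tu=\Pi(|u|^2u)+F'\big(|(u|1)|^2\big)(u|1)\]
on the Hardy space of the circle. It is integrable when $F$ is affine, and H.~Xu asked about its integrability and its turbulent solutions for other $F$. We prove that every smooth non-affine $F$ gives rational solutions with exponentially growing Sobolev norms. If moreover $F$ is analytic and $F'$ is positive somewhere, then the equation is not integrable, and its rational solutions realize every growth law: for each $g\ge0$ with a small enough Lipschitz constant, one of them satisfies $\|u(t)\|_{H^s}\simeq e^{(2s-1)g(t)}$ for all $t\in\R$ and all $s>\frac12$. For $F(r)=\beta r^2/2$, $\beta>0$, this determines exactly which functions of time are comparable to the $H^s$ norm of a smooth solution.
\end{abstract}
\maketitle

\section{Introduction}
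Let $F$ be a smooth real function on $[0,\infty)$. This paper is concerned with the equation
\begin{equation}\label{eq}
i\partial_tu=\Pi(|u|^2u)+F'\big(|(u|1)|^2\big)(u|1),\qquad x\in\mathbb S^1,\ t\in\R,
\end{equation}
where $\Pi$ is the Szeg\H{o} projector from $L^2(\mathbb S^1)$ onto the Hardy space $L^2_+$, and $(u|1)$ is the mean of $u$. Its Hamiltonian and its mass,
\[E(u)=\tfrac14\|u\|_{L^4}^4+\tfrac12F\big(|(u|1)|^2\big),\qquad Q(u)=\|u\|_{L^2}^2,\]
are conserved, and so is the $H^{1/2}$ norm. For $F=0$, \eqref{eq} is the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG1}. For $F(r)=\alpha r$, it is the $\alpha$--Szeg\H{o} equation of Xu \cite{X1,X2}. In the last section of \cite{X2}, Xu asks whether \eqref{eq} is integrable, and whether it has turbulent solutions, when $F$ is nonlinear. Behind this stands the problem of Bourgain \cite{B}: can the high Sobolev norms of a solution of a Hamiltonian equation on a compact domain be unbounded, and at which rates can they grow?

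\subsection{Lax pair structure and earlier results}
Let $S$ be the multiplication by $z=e^{ix}$ on $L^2_+$. We use the Toeplitz, Hankel and shifted Hankel operators
\[T_fh=\Pi(fh),\qquad H_uh=\Pi(u\bar h),\qquad K_u=S^*H_u=H_uS.\]
They satisfy $(H_uh_1|h_2)=(H_uh_2|h_1)$ and
\begin{equation}\label{rankone}
H_u^2=K_u^2+(\,\cdot\,|u)u .
\end{equation}
Adding a constant to $u$ does not change $K_u$. Therefore, as noted in \cite{X2}, the Lax pair for $K_u$ found in \cite{GG2} holds for \eqref{eq} with any $F$, and it gives
\begin{equation}\label{lax}
\frac d{dt}K_u^2=[-iT_{|u|^2},K_u^2].
\end{equation}
So the eigenvalues of $K_u^2$ are conserved. The set $\cL(N)=\{u:\operatorname{rk}K_u=N\}$ is invariant; it is a connected complex manifold of dimension $2N+1$, made of rational functions. Since $\hat u(j+k+1)=(K_uz^j|z^k)$, taking $k=j$ and $k=j+1$ bounds the Wiener norm:
\begin{equation}\label{wiener}
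\|u\|_\cW:=\sum_{n\ge0}|\hat u(n)|\le\sqrt Q+2\Tr\sqrt{K_u^2}.
\end{equation}
As in \cite{GG1}, the tame product estimate then shows that smooth solutions are global and that
\begin{equation}\label{apriori}
\|u(t)\|_{H^s}\le e^{C|t-t'|}\|u(t')\|_{H^s},\qquad t,t'\in\R,\quad C=C(s,u_0).
\end{equation}

For affine $F$ the following is known.

\begin{theorem}[\cite{GG1,GG2} for $\alpha=0$; \cite{X1,X2} for $\alpha\neq0$]\label{known}
Let $F(r)=\alpha r$ and $N\ge1$. Then \eqref{eq} is Liouville integrable on $\cL(N)$. If $\alpha\le0$, all solutions in $\cL(N)$ are bounded in every $H^s$. If $\alpha>0$, some of them grow exponentially in $H^s$, $s>\frac12$.
\end{theorem}

\subsection{Main results}
Our first result settles the existence of turbulent solutions for every $F$.

\begin{theorem}\label{thmA}
If $F$ is smooth and not affine, there are $\gamma>0$ and a solution of \eqref{eq} in $\cL(2)$ such that
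\[\|u(t)\|_{H^s}\simeq e^{(2s-1)\gamma t},\qquad t\ge0,\quad s>\tfrac12 .\]
Hence all rational solutions of \eqref{eq} are bounded in $H^s$ if and only if $F'$ is a nonpositive constant.
\end{theorem}

For the other results we assume that
\begin{equation}\label{hyp}
F\text{ is real analytic on }[0,\infty),\quad F\text{ is not affine},\quad F'(r)>0\text{ for some }r.
\end{equation}
The main theorem says that the whole history of the Sobolev norms can then be prescribed.

\begin{theorem}\label{thmB}
Assume \eqref{hyp} and let $N\ge3$. There are $c_*>0$ and constants $C_s$ with the following property. For every $c_*$--Lipschitz function $g:\R\to[0,\infty)$, there is a solution of \eqref{eq} in $\cL(N)$ such that
\[C_s^{-1}e^{(2s-1)g(t)}\le\|u(t)\|_{H^s}\le C_s\,e^{(2s-1)g(t)}\qquad\text{for all }t\in\R,\ s>\tfrac12 .\]
All these solutions have the same mass, the same energy and the same spectrum of $K_u^2$.
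\end{theorem}

When the perturbation is cubic, scaling removes the restriction on the Lipschitz constant. Conservation of mass and \eqref{apriori} are then the only constraints on the Sobolev norm.

\begin{corollary}\label{cor}
Let $\beta>0$, $s>\frac12$ and $h:\R\to(0,\infty)$. The equation
\begin{equation}\label{cubic}
i\partial_tu=\Pi(|u|^2u)+\beta|(u|1)|^2(u|1)
\end{equation}
has a smooth solution with $\|u(t)\|_{H^s}\simeq h(t)$ on $\R$ if and only if
\[\inf_\R h>0\qquad\text{and}\qquad\sup_{|t-t'|\le1}\frac{h(t)}{h(t')}<\infty .\]
In that case the solution can be taken in $\cL(3)$.
\end{corollary}

Finally we turn to integrability. On $\cL(1)$, the three conservation laws $E$, $Q$, $\Tr K_u^2$ suffice for any $F$. On $\cL(2)$ five are needed, and the Lax pair only adds $\Tr K_u^4$.

\begin{theorem}\label{thmC}
Assume \eqref{hyp}.
\begin{enumerate}
\item For every $N\ge2$, the flow of \eqref{eq} has positive topological entropy on some compact invariant subset of $\cL(N)$.
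\item Every real analytic function on $\cL(2)$ which Poisson commutes with $E$, $Q$, $\Tr K_u^2$ and $\Tr K_u^4$ is functionally dependent on them.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}

\noindent{\bf 1.} For any fixed $\beta>0$, however small, \eqref{cubic} has solutions whose $H^s$ norm behaves like $\log\log t$, like $t^p$ for any $p>0$, like $e^{\sqrt t}$, or like $t^{1+\sin\sqrt t}$. The past and the future can be chosen independently.

\noindent{\bf 2.} Earlier results on nonlinear equations give particular rates, or growth along sequences of times. For $F=0$, generic smooth solutions grow faster than any power along a sequence \cite{GG3}. Exponential growth occurs for the variants of the Szeg\H{o} equation studied in \cite{T,BE}. Chen has recently obtained exponential growth for the half-wave equation on the circle \cite{C1}. For the cubic Schr\"odinger equation on $\T^2$, he has constructed $H^s$ solutions whose norm tends to infinity, either arbitrarily slowly or, for $s>2$, with $\log\|u(t)\|_{H^s}\simeq(\log t/\log\log t)^{1/2}$ \cite{C2}. Large classes of prescribed rates were realized by Liang and Zhao \cite{LZ}, but for linear equations with a time-dependent potential built from the rate. The chaotic-like energy exchanges of \cite{GGMP} do not increase Sobolev norms. We know of no earlier autonomous Hamiltonian PDE for which all growth laws have been shown to occur.

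\noindent{\bf 3.} Our starting point is a remark in \cite{X2} on the equations satisfied by the spectral projections of $u$ and $1$. We turn them into a closed system of ordinary differential equations, in which states of infinite Sobolev norm become regular points. One of them is a saddle--centre equilibrium with a homoclinic loop. The scattering matrix of such a loop and its link with chaos go back to Lerman \cite{L} and to Mielke, Holmes and O'Reilly \cite{MHO}; see \cite{GLT} for several centres. The idea of studying that matrix by analytic continuation is due to Grotta Ragazzo \cite{GR}. Our invariant family of curves is in the spirit of the blenders of Bonatti and D\'\i az \cite{BD}, and symbolic dynamics is used to steer a slow variable in \cite{GT}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{s2} derives the reduced system, and Section~\ref{s3} expresses the Sobolev norms in its variables. Theorem~\ref{thmA} is proved in Section~\ref{s4}. In Section~\ref{s5} we construct the loop and show that it scatters nontrivially, and in Section~\ref{s6} we study the return map. Section~\ref{s7} contains the proofs of the remaining results, and Section~\ref{s8} lists what is left open.

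\section{Spectral analysis of $K_u$ and the reduced system}\label{s2}
Let $\mu_1,\dots,\mu_N$ be distinct positive numbers, in any order, and let $\mu_0=0$. Denote by $\cL_\mu$ the set of $u\in\cL(N)$ for which the $\mu_k$, $k\ge1$, are the positive eigenvalues of $K_u^2$. For $u\in\cL_\mu$, let $e_1,\dots,e_N$ be corresponding unit eigenvectors.

The space $\Ran K_u$ is $S^*$--invariant and contains $S^*u=K_u1$. Thus $\{h:S^*h\in\Ran K_u\}$, which has dimension $N+1$, contains $\Ran K_u$, $u$ and $1$. We complete $e_1,\dots,e_N$ to an orthonormal basis of it by a vector $e_0\in\ker K_u^2$, and write
\[u=\sum_{k=0}^Na_ke_k,\qquad 1=\sum_{k=0}^Nc_ke_k,\qquad \xi_k=(a_k,c_k)\in\C^2 .\]
We call $\xi=(\xi_0,\dots,\xi_N)$ a \emph{state} of $u$. Each $\xi_k$ is defined up to a phase. For any $\xi\in(\C^2)^{N+1}$ we set
\[b_k=a_k\bar c_k,\qquad b=\sum_kb_k,\qquad r=|b|^2,\qquad\alpha=F'(r).\]
For a state of $u$ we have $b=(u|1)$.

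\subsection{The equations of motion}
\begin{proposition}
Along a solution of \eqref{eq} in $\cL_\mu$, the phases can be chosen so that
\begin{equation}\label{ode}
i\dot a_k=\alpha b\,c_k,\qquad i\dot c_k=-\bar b\,a_k-\mu_kc_k,\qquad 0\le k\le N.
\end{equation}
\end{proposition}
\begin{proof}
Let $U(t)$ be the unitary solution of $\dot U=-iT_{|u|^2}U$, $U(0)=I$. By \eqref{lax}, $K_{u(t)}^2=UK_{u_0}^2U^*$. By \eqref{rankone}, $T_{|u|^2}1=H_u^21=K_u^21+\bar bu$. Hence
\[i\partial_t(U^*u)=\alpha b\,U^*1,\qquad i\partial_t(U^*1)=-\bar b\,U^*u-K_{u_0}^2U^*1 .\]
This linear system preserves the span of the $e_k(0)$. Take $e_k(t)=U(t)e_k(0)$.
\end{proof}

The system \eqref{ode} is closed. It is invariant under $\xi(t)\mapsto\overline{\xi(-t)}$ and under the \emph{gauge transformations}
\begin{equation}\label{gauge}
(a_k,c_k)\mapsto e^{i\psi_k}(e^{i\psi}a_k,c_k).
\end{equation}
Its solutions satisfy
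\begin{equation}\label{quad}
\frac d{dt}|c_k|^2=2\Im(b\bar b_k),\quad\frac d{dt}|a_k|^2=2\alpha\Im(b\bar b_k),\quad i\dot b_k=(\alpha|c_k|^2+|a_k|^2)b+\mu_kb_k .
\end{equation}
In particular $\sum|c_k|^2$ and $Q=\sum|a_k|^2$ are conserved.

\subsection{Admissible states}
For real $\lambda$, put
\[P(\lambda)=\sum_{k=0}^N\frac{|a_k|^2}{\lambda-\mu_k},\qquad R(\lambda)=\sum_{k=0}^N\frac{|c_k|^2}{\lambda-\mu_k},\qquad G(\lambda)=\sum_{k=0}^N\frac{b_k}{\lambda-\mu_k}.\]
By \eqref{quad}, $\dot R=2\Im(b\bar G)$, $\dot P=\alpha\dot R$ and $i\dot G=(\alpha R+P-1)b+\lambda G$. It follows that $R(1-P)+|G|^2$ is conserved by \eqref{ode}. We call $\xi$ \emph{admissible} if
\begin{equation}\label{adm}
R(1-P)+|G|^2\equiv1/\lambda .
\end{equation}
By Lagrange's identity, $RP-|G|^2=\sum_{j<k}\frac{|a_jc_k-a_kc_j|^2}{(\lambda-\mu_j)(\lambda-\mu_k)}$. Taking residues, \eqref{adm} is equivalent to
\begin{equation}\label{B}
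\sum_{k=0}^N|c_k|^2=1,\qquad B_k(\xi_k)=0\ \ (1\le k\le N),\qquad B_k(a,c):=|c|^2-\sum_{j\ne k}\frac{|a_jc-ac_j|^2}{\mu_k-\mu_j}.
\end{equation}
The coefficient of $\lambda^{-2}$ at infinity in \eqref{adm} gives
\begin{equation}\label{r}
r=Q-\sum\mu_k|c_k|^2 .
\end{equation}
By \eqref{quad} and \eqref{r}, the function
\[\cH=\sum\mu_k|a_k|^2+F(r)-F(Q)\]
is conserved on admissible states. For a state of $u$ it equals $2E-\frac12Q^2-F(Q)$, because $2(K_u^2u|u)=\|u\|_{L^4}^4-Q^2$.

To go back from states to functions, we use the following inverse spectral theorem. Call $u\in\cL(N)$ \emph{generic} if the positive eigenvalues $\rho_j^2$ of $H_u^2$ and $\sigma_k^2$ of $K_u^2$ satisfy
\begin{equation}\label{inter}
\rho_1>\sigma_1>\rho_2>\dots>\sigma_N>\rho_{N+1}>0 .
\end{equation}
The projections $u_j$ and $u'_k$ of $u$ on the corresponding eigenspaces then define angles by $H_uu_j=\rho_je^{i\varphi_j}u_j$ and $K_uu'_k=\sigma_ke^{i\theta_k}u'_k$.

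\begin{theorem}[G\'erard--Grellier \cite{GG2,GG3}]\label{GG}
The generic functions form an open subset of full measure in $\cL(N)$. The map $u\mapsto(\rho,\sigma,\varphi,\theta)$ is a real analytic diffeomorphism from this set onto the product of the domain \eqref{inter} with $\T^{2N+1}$. Up to constant factors, the pairs $(\rho_j^2,\varphi_j)$ and $(\sigma_k^2,\theta_k)$ are canonical coordinates.
\end{theorem}

\begin{proposition}\label{real}
The states of any $u\in\cL_\mu$ are admissible. Conversely, an admissible $\xi$ with all $a_k\neq0$ is a state of a generic $u\in\cL_\mu$, whose coordinates $\rho,\varphi$ depend analytically on $(\mu,\xi)$.
\end{proposition}
\begin{proof}
The first assertion is a form of \cite[Lemma 3.1]{X2}. By \eqref{rankone}, for large $\lambda$,
\[\big((\lambda-H_u^2)^{-1}1|1\big)=R+\frac{|G|^2}{1-P},\qquad\big((\lambda-H_u^2)^{-1}u|u\big)=\frac P{1-P}.\]
Since $u=H_u1$, the second quantity plus $1$ equals $\lambda$ times the first. This is \eqref{adm}.

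If $u$ is generic, \eqref{rankone} also gives
\begin{equation}\label{det}
1-P(\lambda)=\prod_{j=1}^{N+1}(\lambda-\rho_j^2)\Big/\prod_{k=0}^N(\lambda-\mu_k).
\end{equation}
The vector $h=(\rho_j^2-K_u^2)^{-1}u$ satisfies $(h|u)=1$ and is a positive multiple of $u_j$. From $(H_uh|1)=(u|h)=1$ we get
\begin{equation}\label{Gphi}
G(\rho_j^2)=e^{-i\varphi_j}/\rho_j .
\end{equation}

Now let $\xi$ be admissible with all $a_k\ne0$. Then $1-P$ has a simple zero between any two consecutive poles, and one above the largest pole. Call these zeros $\rho_j^2$. By \eqref{adm}, $|G(\rho_j^2)|=1/\rho_j$, so \eqref{Gphi} defines angles $\varphi_j$. Theorem~\ref{GG} provides $u\in\cL_\mu$ with these $\rho$ and $\varphi$. It has the same $P$ as $\xi$, by \eqref{det}. It has the same $G$, because the numerator of $G$ has degree at most $N$ and is known at $N+1$ points. It has the same $R$, by \eqref{adm}. Finally, $P$, $G$ and $R$ determine each $\xi_k$ up to a phase.
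\end{proof}

\subsection{The normal linearization}
Let $(\xi_0,\xi_1)$ be an admissible solution with $N=1$. Adding zero components gives an admissible solution for any $N$. In each added direction, the linearization of \eqref{ode} is
\begin{equation}\label{lin}
i\dot a=\alpha b\,c,\qquad i\dot c=-\bar b\,a-\lambda c,
\end{equation}
with $\lambda=\mu_k$. For real $\lambda\notin\{0,\mu_1\}$, the solutions of \eqref{lin} conserve
\begin{equation}\label{Bt}
B^t(a,c)=|c|^2-\sum_{j=0,1}\frac{|a_j(t)c-ac_j(t)|^2}{\lambda-\mu_j}.
\end{equation}
Indeed, $\frac d{dt}|c|^2=2\Im(b\,\bar ac)$ and $\frac d{dt}|a_jc-ac_j|^2=2(\lambda-\mu_j)\Im(b_j\,\bar ac)$.

\section{Necessary and sufficient condition of norm explosion}\label{s3}
The Sobolev norms are large exactly when one of $\xi_1,\dots,\xi_N$ is small.

\begin{proposition}\label{norm}
Let $u\in\cL_\mu$, $s>\frac12$, and $\delta=\min_{1\le k\le N}|\xi_k|$. Then $\delta>0$ and
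\[\|u\|_{H^s}\simeq\delta^{-(2s-1)},\]
with constants depending only on $s$, $\mu$ and $Q$.
\end{proposition}
\begin{proof}
We have $\sum_k\mu_k|\hat e_k(n)|^2=\|K_uz^n\|^2=\sum_{j>n}|\hat u(j)|^2$. Hence
\begin{equation}\label{trace}
\|u-b\|_{H^s}^2\simeq\sum_{k=1}^N\sum_{n\ge0}(1+n)^{2s-1}|\hat e_k(n)|^2 .
\end{equation}
As $b$ and $\delta$ are bounded, it is enough to estimate the right-hand side. Note that $\|K_uh\|_\cW\le\|u\|_\cW\|h\|_\cW$, and that every function of $K_u^2$ is a polynomial in $K_u^2$. By \eqref{wiener}, any fixed function of $K_u^2$ is therefore bounded on $\cW$, uniformly in $u$.

\emph{Lower bound.} From $K_u^2=S^*H_u^2S$, $SS^*=I-(\,\cdot\,|1)1$ and \eqref{rankone}, we obtain
\[K_u^2S^*-S^*K_u^2=(\,\cdot\,|u)S^*u-(\,\cdot\,|1)K_uu .\]
Thus $(K_u^2-\mu_k)S^*e_k=\bar a_kS^*u-\bar c_kK_uu$. Inverting $K_u^2-\mu_k$ on $e_k^\perp$ gives
\[S^*e_k=\tau e_k+h,\qquad|\tau|\le1,\quad\|h\|_\cW\le C|\xi_k|.\]
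So $|\hat e_k(n+1)|\le|\hat e_k(n)|+|\hat h(n)|$. Since $|\hat e_k(0)|=|c_k|$, we conclude that $|\hat e_k(n)|\le C|\xi_k|$ for all $n$. As $\|e_k\|=1$, we have $\xi_k\neq0$, and at least half of the mass of $e_k$ lies at frequencies $1+n\ge(2C^2|\xi_k|^2)^{-1}$. Now use \eqref{trace}.

\emph{Upper bound.} Let $p_1,\dots,p_N$ be the eigenvalues of $S^*$ on $\Ran K_u$, with $|p_1|$ maximal, and let $\ell=1-|p_1|>0$. The space $\Ran K_u$ has the orthonormal Takenaka--Malmquist basis
\[f_j(z)=\frac{\sqrt{1-|p_j|^2}}{1-p_jz}\prod_{i<j}\frac{z-\bar p_i}{1-p_iz}.\]
By Cauchy's formula, $|(h|f_1)|\le\sqrt{2\ell}\,\|h\|_\cW$. Choose $k$ with $|(e_k|f_1)|\ge N^{-1/2}$. The functions $a_ke_k$ and $c_ke_k$ are spectral projections of $u$ and $1$, so they are bounded in $\cW$. Taking them for $h$ gives $\delta\le|\xi_k|\le C\sqrt\ell$.

For $z=(1+\ell/2)e^{ix}$, both $|1-p_jz|$ and $|z-\bar p_j|$ lie between $\frac12|1-p_je^{ix}|$ and $\frac32|1-p_je^{ix}|$. So the $f_j$, and hence the $e_k$, are bounded in $L^2$ of this larger circle. That is, $\sum_n(1+\ell/2)^{2n}|\hat e_k(n)|^2\le C$. Therefore \eqref{trace} is at most $C\ell^{1-2s}\le C\delta^{2-4s}$.
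\end{proof}

\section{Norm explosion for every nonlinear $F$}\label{s4}
We construct a solution with $N=1$ which is periodic up to gauge, and put a second eigenvalue in parametric resonance with it.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $f(b)=F'(|b|^2)b$, so that $\partial_b^2f=\bar b\,(rF')''$. If $(rF')''$ vanished identically, $rF'$ would be affine and zero at $0$, and $F$ would be affine. So we can fix $p>0$ with $\partial_b^2f(p)\ne0$, and then a small $q>0$ such that
\begin{equation}\label{harm}
\int_0^{2\pi}f(p+qe^{-i\tau})e^{2i\tau}d\tau=\pi q^2\partial_b^2f(p)+O(q^3)\neq0 .
\end{equation}

\emph{Step 1: the periodic solution.} Let $N=1$ and let $\mu_1=M$ be large. By \eqref{B}, the real datum
\[c_1=\sqrt q\,M^{-1/4},\qquad c_0=\sqrt{1-c_1^2},\qquad a_0=p,\qquad a_1=(p+\sqrt M)\,c_1/c_0\]
is admissible. Use the time $\tau=Mt$ and the unknowns $a_0$, $c_0$, $M^{-1/4}a_1$, $M^{1/4}c_1$. Up to terms $O(M^{-1/2})$, \eqref{ode} says that the first three are constant and that the last one rotates like $e^{i\tau}$. So $b_0\to p$ and $b_1\to qe^{-i\tau}$ as $M\to\infty$, uniformly for bounded $\tau$.

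In particular $\Im(b_0\bar b_1)$ vanishes at some time $T/2$ with $MT\to2\pi$. At that time, $\xi$ is the image of a real vector by a gauge transformation $\mathfrak g$. By reversibility, $\xi(-T/2)=\overline{\xi(T/2)}=\mathfrak g^{-2}\xi(T/2)$. Hence $\xi(t+T)=\mathfrak g^2\xi(t)$ for all $t$. Let $\psi$ be the common angle of $\mathfrak g^2$ in \eqref{gauge}. Since $b(T)=e^{i\psi}b(0)$, we may assume that $\psi\to0$.

\emph{Step 2: the resonance.} Let $\Phi$ be the propagator of \eqref{lin} over $[0,T]$, with $\lambda=lM$ and $l\in[\frac32,\frac52]$. Then $\det\Phi=e^{i\lambda T}$. By Duhamel's formula, uniformly in $l$,
\[\Phi\to\diag(1,e^{2\pi il}),\qquad\Phi_{21}=O(M^{-1}),\qquad M\Phi_{12}\to-i\int_0^{2\pi}f(p+qe^{-i\tau})e^{il\tau}d\tau .\]
Since $B^T(a,c)=B^0(e^{-i\psi}a,c)$, the matrix
\[U=e^{-i(\lambda T-\psi)/2}\diag(e^{-i\psi},1)\,\Phi\]
preserves the form $B^0$ of \eqref{Bt}, and $\det U=1$. In the coordinates $(a/\sqrt\lambda,c)$, the matrix of $B^0$ tends to $\diag(-1,1)$ and $U$ tends to $\diag(e^{-i\pi l},e^{i\pi l})$. After a change of basis which is continuous in $l$ and tends to the identity, we thus have
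\[U=\begin{pmatrix}v&w\\ \bar w&\bar v\end{pmatrix},\qquad|v|^2-|w|^2=1,\qquad v=e^{-i\pi l}+o(1).\]
So $v$ is real for some $l=2+o(1)$. For this $l$, \eqref{harm} gives $\Phi_{12}\ne0$. Then $U$ is not scalar, so $w\ne0$ and $|v|>1$. We fix such a large $M$ and set $\mu_2=lM$. The eigenvalues of $U$ have moduli $e^{\pm\gamma T}$ with $\gamma>0$.

\emph{Step 3: the stable manifold.} Consider \eqref{ode} with $N=2$ on the whole of $(\C^2)^3$. Compose its time $T$ map with a suitable gauge transformation. We get a diffeomorphism which fixes $\xi^*=(\xi_0(0),\xi_1(0),0)$, and whose differential at $\xi^*$ is block diagonal with last block $U$. Its strong stable manifold is tangent to the spectral subspace of the eigenvalues of modulus less than $1$. So there are points $\xi$ arbitrarily close to $\xi^*$, with $\xi_2\ne0$, whose iterates $\xi^{(n)}$ tend to $\xi^*$ exponentially fast.

The left-hand side of \eqref{adm} is conserved, gauge invariant and continuous in $\xi$. Hence such a point is admissible. We have $a_0a_1\ne0$, and also $a_2\ne0$ because $B_2(0,c)>0$ for $c\neq0$. By Proposition~\ref{real}, $\xi$ is a state of some $u_0\in\cL(2)$.

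Finally, $\xi_2^{(n+1)}=(U+O(e^{-cn}))\xi_2^{(n)}$. In an eigenbasis of $U$, the cone where the unstable component dominates is invariant and expanded for large $n$. Since $\xi_2^{(n)}\to0$, the sequence stays outside this cone. So the modulus of its stable component is multiplied at each step by $e^{-\gamma T}(1+O(e^{-cn}))$. Therefore $|\xi_2(t)|\simeq e^{-\gamma t}$, while $|\xi_1(t)|\simeq1$, and Proposition~\ref{norm} gives the growth. The last assertion of the theorem follows from Theorem~\ref{known}.
\end{proof}

\section{A homoclinic loop and its scattering matrices}\label{s5}
From now on we assume \eqref{hyp}, and $N\ge2$.

\subsection{Choice of the parameters}
\begin{lemma}\label{choice}
There is $Q>0$ such that $\alpha_0:=F'(Q)>0$, $\beta:=F''(Q)\ne0$ and, with $m=\sqrt{\alpha_0Q}$,
\[C_0:=2\alpha_0+\beta(Q+m)>0,\qquad D_0:=\beta(Q-m)<C_0/2 .\]
\end{lemma}
\begin{proof}
Let $J$ be a component of $\{r>0:F'(r)>0\}$. If $F''$ has a zero in $J$, this zero is isolated, and any other point close to it will do. If $F''<0$ on $J$, then $\inf J=0$ and $F'(0)>0$, and any small $Q$ will do. If $F''>0$ on $J$, then $J$ is unbounded and $C_0>0$ on $J$. The inequality $2D_0\ge C_0$ reads $\beta(Q-3m)\ge2\alpha_0$. If it held throughout $J$, we would have both $F'(Q)<Q/9$ and $QF''(Q)\ge2F'(Q)$ there. The latter makes $F'(Q)/Q^2$ nondecreasing, which contradicts the former.
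\end{proof}

We fix this $Q$, and put $\omega_0=Q+\alpha_0$ and $\mu_+=\omega_0+2m=(\sqrt Q+\sqrt{\alpha_0})^2$. For a small $\theta>0$, we take
\begin{equation}\label{mu}
\mu_1=\omega_0+2m\cos\theta,\qquad\kappa=m\sin\theta,\qquad\mu_k-\mu_+\in[k-1,k-\tfrac12]\quad(2\le k\le N).
\end{equation}
We shall fix $\theta$ first and $\mu_2,\dots,\mu_N$ afterwards.

\subsection{Local coordinates}
Consider states with $\sum|a_k|^2=Q$ and $\sum|c_k|^2=1$, for which $\xi_1,\dots,\xi_N$ are small. Multiply all the $a_k$ by $|a_0|/a_0$ and all the $c_k$ by $|c_0|/c_0$. Then $a_0,c_0>0$ are determined by $\xi_1,\dots,\xi_N$. The system becomes $\dot\xi_k=\mathsf A_k\xi_k$, $k\ge1$. The matrices $\mathsf A_k$ and the Hermitian forms $B_k$ are analytic functions of $(\xi_1,\dots,\xi_N)$, unchanged by the phase of each $\xi_j$. At the origin,
\[B_k(a,c)=|c|^2-|\sqrt Q\,c-a|^2/\mu_k .\]

The Gram--Schmidt process gives matrices $L_k$, also analytic and phase invariant, such that $B_k(a,c)=|X|^2-|Y|^2$ for $(X,Y)=L_k(a,c)$, and such that at the origin
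\begin{equation}\label{XY}
X=c,\qquad Y=(\sqrt Q\,c-a)/\sqrt{\mu_k}.
\end{equation}
The vectors $(X_k,Y_k)=L_k\xi_k$ are local coordinates. They solve equations of the same form, with the matrices $\mathsf m^k=(\dot L_k+L_k\mathsf A_k)L_k^{-1}$.

Admissibility now means that $|X_k|=|Y_k|$ for all $k$. Up to a phase we then have $(X_k,Y_k)=(\zeta_k,\bar\zeta_k)$, where $\zeta_k^2=X_k\bar Y_k$. Differentiating the last relation gives
\begin{equation}\label{red}
\dot\zeta_k=M_k(\zeta)\zeta_k:=\tfrac12\big(\mathsf m^k_{11}+\overline{\mathsf m^k_{22}}\big)\zeta_k+\tfrac12\big(\mathsf m^k_{12}+\overline{\mathsf m^k_{21}}\big)\bar\zeta_k,\qquad1\le k\le N.
\end{equation}
Thus the admissible states under consideration are described, up to gauge, by a point $\zeta$ of a ball $\mathcal B\subset\C^N$ centred at $0$, each $\zeta_k$ being defined up to sign. The $\R$--linear maps $M_k$ and the first integral $\cH$ are analytic on $\mathcal B$ and even in each $\zeta_j$. Moreover
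\[(a_k,c_k)=(\sqrt Q\,\zeta_k-\sqrt{\mu_k}\,\bar\zeta_k,\ \zeta_k)+O(|\zeta|^2|\zeta_k|).\]
Since $\mu_+>Q$, we may assume that on $\mathcal B$
\begin{equation}\label{comp}
|a_k|\simeq|c_k|\simeq|\zeta_k| .
\end{equation}
The radius of $\mathcal B$ and these constants are uniform for the parameters \eqref{mu} with $\theta$ small.

Let $\nu_k=(\mu_k-\omega_0)/2$. The linear part of \eqref{red} is $i\dot\zeta_k=-(Q+\nu_k)\zeta_k+\sqrt{Q\mu_k}\,\bar\zeta_k$, which implies $\ddot\zeta_k=(m^2-\nu_k^2)\zeta_k$. Its eigenvalues are $\pm\kappa$ for $k=1$, and $\pm i\Omega_k$ for $k\ge2$, where $\Omega_k=\sqrt{\nu_k^2-m^2}$. By \eqref{r}, the quadratic part of $\cH$ is $\sum\mu_k\ell_k$, where $\ell_k$ is the quadratic part of $|a_k|^2-\alpha_0|c_k|^2$:
\[\ell_k=\big((\sqrt{\mu_k}-\sqrt Q)^2-\alpha_0\big)(\Re\zeta_k)^2+\big((\sqrt{\mu_k}+\sqrt Q)^2-\alpha_0\big)(\Im\zeta_k)^2 .\]
This form is nondegenerate and indefinite for $k=1$, and positive definite for $k\ge2$. For affine $F$, the quantities $|a_k|^2-\alpha_0|c_k|^2$ are the conservation laws of \cite{X2}. We shall see that under \eqref{hyp} they can be made to increase or to decrease along a loop.

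\subsection{The loop}
The plane $\zeta_2=\dots=\zeta_N=0$ is invariant. On its level $\cH=0$, put
\[\eta=Q-r=\mu_1|c_1|^2,\qquad\tilde\alpha(\eta)=\frac{F(Q)-F(Q-\eta)}\eta=\alpha_0-\frac\beta2\eta+O(\eta^2).\]
Then $|a_1|^2=\tilde\alpha|c_1|^2$. The identity $|b-b_1|^2=|b_0|^2=(Q-|a_1|^2)(1-|c_1|^2)$ gives $2\Re(b\bar b_1)=(\tilde\alpha+Q-\mu_1)|c_1|^2$. By \eqref{quad}, $\dot\eta=2\mu_1\Im(b\bar b_1)$ and $i\dot b=(\alpha+Q)b+\mu_1b_1$. Therefore
\begin{gather}
\dot\eta^2=\eta^2\Theta(\eta),\qquad\Theta=4r\tilde\alpha-(\tilde\alpha+Q-\mu_1)^2,\label{eta}\\
\omega:=-\frac d{dt}\arg b=\alpha+Q+\frac{\eta\,(\tilde\alpha+Q-\mu_1)}{2r}.\label{omega}
\end{gather}
We have $\Theta(0)=4\kappa^2$, and $\Theta'(0)\to-2C_0$ as $\theta\to0$. So the first positive zero of $\Theta$ is simple and equals
\begin{equation}\label{etamax}
\eta_{\max}=(2+o(1))\kappa^2/C_0 .
\end{equation}
Along a branch of the unstable manifold of $0$, the function $\eta$ rises to $\eta_{\max}$ and then decreases to $0$. By \eqref{comp}, for small $\theta$ this branch is a homoclinic loop inside $\mathcal B$. Integrating \eqref{eta} shows that, near $t=\pm\infty$, $\eta$ is an analytic function of $e^{\mp2\kappa t}$ with a simple zero at the origin.

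\subsection{The scattering matrices}
For $k\ge2$, let $\Phi_k(t_+,t_-)$ be the propagator of the linear equation $\dot\zeta_k=M_k(\zeta_1(t),0)\zeta_k$ along the loop. Its coefficients converge exponentially fast, so we can define
\[V_k=\lim_{t_\pm\to\pm\infty}e^{-t_+M_k(0)}\,\Phi_k(t_+,t_-)\,e^{t_-M_k(0)} .\]

\begin{proposition}\label{scat}
If $\theta$ is small enough, one can choose $\mu_2,\dots,\mu_N$ in \eqref{mu} so that $\Omega_2,\dots,\Omega_N$ are rationally independent, and so that each $V_k$ has determinant $1$ and does not preserve $\ell_k$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to \eqref{lin}.} Consider \eqref{lin} along the loop. Replace $a$ by $a|b|/b$, and remove the trace by a common phase. The system becomes
\begin{equation}\label{ZS}
i\dot f=A(\eta(t))f,\qquad A=\begin{pmatrix}\nu&\alpha\sqrt r\\-\sqrt r&-\nu\end{pmatrix},\qquad\nu=\frac{\lambda-\omega}2 .
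\end{equation}
Write $A_0=A(0)$. For $\lambda>\mu_+$, every solution is asymptotic to $e^{-itA_0}f_\pm$ as $t\to\pm\infty$, and $f_+=\mathcal V(\lambda)f_-$ for a matrix $\mathcal V$ continuous in $\lambda$.

The matrices $\mathcal V$ and $e^{-itA_0}$ have determinant $1$. By \eqref{Bt}, they preserve $|X|^2-|Y|^2$ in the coordinates \eqref{XY}, with $\mu_k=\lambda$. So they belong to $SU(1,1)$, and they act on the real plane $\{(\zeta,\bar\zeta)\}$ with determinant $1$. If $f_-$ lies in this plane, then $B^t$ vanishes on the solution, and the computation leading to \eqref{red} applies to it. Hence $V_k$ is, up to sign, the restriction of $\mathcal V(\mu_k)$ to this plane.

If $V_k$ preserves $\ell_k$, it is a rotation for this form, and then $\mathcal V(\mu_k)$ commutes with $A_0$. It is thus enough to prove that the closed set of $\lambda>\mu_+$ where $\mathcal V$ commutes with $A_0$ contains no interval. Indeed, rational independence can be achieved in any product of nonempty open sets. Suppose, to the contrary, that this set contains an interval.

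\emph{Step 2: analytic continuation.} Put
\[\lambda=\omega_0+2m\cosh\vartheta,\qquad\Omega=m\sinh\vartheta,\qquad v=(-\sqrt{\alpha_0}\,e^\vartheta,\,1),\]
so that $A_0v=\Omega v$. The method of Frobenius gives a solution of \eqref{ZS} of the form
\[f=e^{-i\Omega t}\Big(v+\sum_{n\ge1}v_ne^{2n\kappa t}\Big)\quad\text{near }t=-\infty .\]
The recursion only requires that $\Omega\ne-in\kappa$ for $n\ge1$. Since $\Im\Omega\ge0$ on the strip $0\le\Im\vartheta\le\pi$, the solution $f$ is holomorphic in $\vartheta$ near this strip.

On some half-plane $\Re t>t_0$, the coefficients of \eqref{ZS} are holomorphic and $i\pi/\kappa$--periodic. We continue $f$ to this half-plane from the real axis. For $\vartheta>0$ in our interval, $f$ is asymptotic at $+\infty$ to a multiple of $e^{-i\Omega t}v$, so it is a multiple of the corresponding Frobenius solution at $+\infty$. Hence $e^{i\Omega t}f$ is $i\pi/\kappa$--periodic on the half-plane. By analytic continuation, this holds for every $\vartheta$ in the strip. We use it at $\vartheta=i(\pi-\theta)$, where
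\[\lambda=2\omega_0-\mu_1\in\R,\qquad\Omega=i\kappa,\qquad v=(v_*,1),\quad v_*=\sqrt{\alpha_0}\,e^{-i\theta}.\]

\emph{Step 3: $f$ decays at both ends.} The eigenvalues of $-iA_0$ are now $\pm\kappa$, and $A-A_0$ decays exponentially. So the periodic function $e^{-\kappa t}f$ is bounded as $\Re t\to+\infty$. It is therefore a holomorphic function $h_0+h_1w+\cdots$ of $w=e^{-2\kappa t}$. Write $\eta=\eta_1w+\cdots$, with $\eta_1\neq0$. Then \eqref{ZS} gives
\[A_0h_0=i\kappa h_0,\qquad-(A_0+i\kappa)h_1=\eta_1A'(0)h_0 .\]
So $h_0\in\C v$. The range of $A_0+i\kappa$ is also $\C v$. Hence either $h_0=0$ or $\det(v,A'(0)v)=0$. Now
\[\det(v,Av)=-\sqrt r\,\Big(v_*^2+\frac{2\nu}{\sqrt r}v_*+\alpha\Big),\]
and the bracket vanishes at $\eta=0$. At $\eta=0$ we have $\partial_\eta\alpha=-\beta$ and, by \eqref{omega},
\begin{equation}\label{nu}
2\partial_\eta\nu=\beta+\frac{\mu_1-\omega_0}{2Q},\qquad\partial_\eta\frac{2\nu}{\sqrt r}=\frac1{\sqrt Q}\Big(\beta+\frac{\mu_1+\lambda-2\omega_0}{2Q}\Big)=\frac\beta{\sqrt Q}.
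\end{equation}
Consequently
\[\det(v,A'(0)v)=\beta\,(\sqrt Q-v_*)\ne0,\]
because $\beta\neq0$ and $v_*$ is not real. So $h_0=0$, and $f=O(e^{-\kappa|t|})$ on $\R$.

\emph{Step 4: there is no such solution.} Let $c$ be the second component of $f$, and put $\partial=r^{-1/2}\partial_t$ and $n=\nu/\sqrt r$. Eliminating the first component from \eqref{ZS} gives
\[-\partial^2c+(\alpha-n^2+i\partial n)\,c=0 .\]
Here $n$ is real. Multiply by $\sqrt r\,\bar c$, integrate, and take the real part:
\[\int_\R\Big(|\dot c|^2+(\alpha r-\nu^2)|c|^2\Big)\frac{dt}{\sqrt r}=0 .\]
At $\eta=0$ we have $\nu=-m\cos\theta$, so $\alpha r-\nu^2=\kappa^2$. By \eqref{nu}, the $\eta$--derivative of $\alpha r-\nu^2$ at $0$ tends, as $\theta\to0$, to
\[-\beta Q-\alpha_0+m(\beta+m/Q)=-D_0 .\]
So $\alpha r-\nu^2=\kappa^2-(D_0+o(1))\eta$ along the loop. By \eqref{etamax} and the inequality $2D_0<C_0$, this is positive for small $\theta$. Then $c\equiv0$, which contradicts $c\sim e^{\kappa t}$ at $-\infty$.
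\end{proof}

\section{The return map}\label{s6}
We fix the parameters as in Proposition~\ref{scat}. We identify $\zeta_1$ with $-\zeta_1$, and write $\zeta'=(\zeta_2,\dots,\zeta_N)$. After an $\R$--linear change of each $\zeta_k$, $k\ge2$, we have $\mu_k\ell_k=|\zeta_k|^2$ and $M_k(0)=i\Omega_k$. Each $V_k$ then has one singular value larger than $1$ and one smaller than $1$. Put $\varpi_k=\Omega_k/\kappa$.

\subsection{The limit map}
By Taylor's formula, $\cH(\zeta)-\cH(0,\zeta')$ is an indefinite quadratic form in $\zeta_1$, with coefficients smooth in $\zeta$ and even in each variable. Factoring it gives coordinates $(x,y,\zeta')$ near $0$ in which
\[\cH=xy+\cH(0,\zeta'),\]
and in which $\zeta_1\mapsto-\zeta_1$ reads $(x,y)\mapsto-(x,y)$. The product $xy$ is conserved on $\zeta'=0$. Exchanging $x$ and $y$ if necessary, we therefore have
\begin{equation}\label{local}
(\dot x,\dot y)=\Lambda(x,y)\,(x,-y)+\mathcal R(\zeta)(x,y),\qquad\Lambda=\kappa+O(x^2+y^2),\quad\mathcal R=O(|\zeta'|^2),
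\end{equation}
with a smooth function $\Lambda$ and a smooth matrix $\mathcal R$.

We work on the level $\cH=\eps^2$, and set
\[\zeta_k=\eps z_k,\qquad z_k=e^{\chi_k}\quad(k\ge2),\qquad W=1-\sum_{k\ge2}|z_k|^2 .\]
For bounded $z$ we have $xy=\eps^2W_\eps(\chi)$, where $W_\eps=W+O(\eps^2)$ together with its derivatives. For $\eps\ll d\ll1$, the sections $\Sigma=\{y=d\}$ and $\Sigma'=\{x=d\}$ of this level are parametrized by $\chi$. All $C^1$ norms below are taken in the logarithmic variables $\chi$, and all estimates are uniform as $\Re\chi_k\to-\infty$.

\begin{lemma}\label{return}
Let $w>0$ and $\iota>0$. One can choose $d$ and $\eps$, and rotate each coordinate $z_k$, so that the return map $\cP$ of $\Sigma$ is defined and injective on $\{W\ge w\}$, and is $\iota$--close there in $C^1$ to
\[\cP_0(z)=\Big(V_k\big(W(z)^{-i\varpi_k}z_k\big)\Big)_{2\le k\le N}.\]
The return time is bounded above and below and has bounded gradient. The corresponding arcs stay in a compact subset of $\mathcal B\cap\{\zeta_1\ne0\}$.
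\end{lemma}
\begin{proof}
Constants may depend on $w$.

\emph{From $\Sigma$ to $\Sigma'$.} In the region $0<x,y\le d$, $W_\eps\ge w/2$, we use the coordinates $(\tau,\chi)$ given by
\[x=\eps\sqrt{W_\eps}\,e^\tau,\qquad y=\eps\sqrt{W_\eps}\,e^{-\tau}.\]
The quantities $x^2+y^2$, $|\zeta'|^2$ and $|\zeta'|^2(x/y+y/x)$ are all $O(\eps^2\cosh2\tau)$, and $\eps^2\cosh2\tau=O(d^2)$. So \eqref{local} and \eqref{red} give
\[\dot\tau=\kappa+O(\eps^2\cosh2\tau),\qquad\dot\chi_k=z_k^{-1}M_k(\zeta)z_k=i\Omega_k+O(\eps^2\cosh2\tau).\]
The $\chi$--derivatives of the errors obey the same bounds, because differentiation in $\chi$ multiplies $x$, $y$ and the $\zeta_k$ by bounded factors. Hence
\[\frac d{d\tau}(\chi_k-i\varpi_k\tau)=O(\eps^2\cosh2\tau),\]
together with the $\chi$--derivatives. The integral of $\eps^2\cosh2\tau$ across the region is $O(d^2)$.

Since $W$ depends only on $\Re\chi$, it changes by $O(d^2)$. So an orbit starting from $\Sigma\cap\{W\ge w\}$ stays in the region until it reaches $\Sigma'$. On $\Sigma$ and $\Sigma'$ we have $\tau=\mp(\log(d/\eps)-\frac12\log W_\eps)$ respectively. By Gronwall's lemma and the implicit function theorem, the passage map is
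\[\chi_k\mapsto\chi_k+i\varpi_k\big(2\log(d/\eps)-\log W\big)+O_{C^1}(d^2).\]

\emph{From $\Sigma'$ to $\Sigma$.} Fix $d$, and let $t_-<t_+$ be the times at which the loop crosses $x=d$ and $y=d$. In the variables $(\zeta_1,\chi)$, the vector field is $O(\eps^2)$--close in $C^2$ to the one for which $\zeta_1$ follows the planar system and $\dot z_k=M_k(\zeta_1,0)z_k$. The starting point has $y=\eps^2W_\eps/d$. So, as $\eps\to0$, the passage map tends in $C^1$ to $z_k\mapsto\Phi_k(t_+,t_-)z_k$. Moreover,
\[\Phi_k(t_+,t_-)=e^{i\Omega_kt_+}(V_k+o(1))e^{-i\Omega_kt_-}\qquad\text{as }d\to0 .\]

Compose the two maps, and use $e^{-i\Omega_kt_+}z_k$ as coordinates. Taking first $d$ and then $\eps$ small, we make $\cP$ as close as we wish to
\[z_k\mapsto V_k\big(e^{i\varpi_k\tau_*}W^{-i\varpi_k}z_k\big),\qquad\tau_*=\kappa(t_+-t_-)+2\log(d/\eps).\]
By recurrence of linear flows on tori, there are arbitrarily small $\eps$ for which all the $e^{i\varpi_k\tau_*}$ are as close to $1$ as we wish. Both passage maps are injective. With $d$ and $\eps$ fixed, both passages take a bounded time and end transversally, and $xy\ge\eps^2w/2$ during the first. This gives the remaining assertions.
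\end{proof}

\subsection{An invariant family of curves}
We now take $|z_2|$ close to $1$, and $z_3,\dots,z_N$ very small. Then $T=-\log W$ depends very sensitively on the previous return, and it controls the angles at which the $z_k$ enter the loop.

Let $I=[T_0,T_0+L]$. A \emph{flat curve} is a map $\Gamma:I\to\Sigma$ with $W(\Gamma(T))=e^{-T}$, along which $\Im\chi_2,\chi_3,\dots,\chi_N$ are $e^{-T_0/2}$--Lipschitz functions of $T$. We call it \emph{thin} if $|z_k|\le e^{-T_0}$ on it for all $k\ge3$.

\begin{lemma}\label{curves}
One can choose $\gamma_0>0$, $L$, $T_0$, $d$ and $\eps$ so that the following holds. For every thin flat curve $\Gamma$ and all signs $\varsigma_3,\dots,\varsigma_N$, there are two compact intervals $J\subset I$, at distance at least $1$ from each other, such that:
\begin{enumerate}
\item $T\mapsto T'=-\log W(\cP\Gamma(T))$ maps $J$ onto $I$ and expands distances by a factor at least $2$;
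\item $\cP\Gamma(J)$, parametrized by $T'$, is a flat curve;
\item for $z\in\Gamma(J)$, $z'=\cP(z)$ and $k\ge3$, we have $\gamma_0\le\varsigma_k\log(|z'_k|/|z_k|)\le1/\gamma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The singular values of each $V_k$ lie on both sides of $1$. So $h(\phi)=1-|V_2e^{i\phi}|^2$ has a simple zero $\phi_2$, and there are angles $\phi_k^\pm$ and constants $\gamma_0,\varrho>0$ such that
\begin{align*}
&|h'(\phi)|\ge2\gamma_0&&\text{for }|\phi-\phi_2|\le\varrho,\\
&2\gamma_0\le\pm\log|V_ke^{i\phi}|\le1/(2\gamma_0)&&\text{for }|\phi-\phi_k^\pm|\le\varrho,\ k\ge3 .
\end{align*}
The linear flow with frequencies $\varpi_k$ on $\T^{N-1}$ is minimal, so there is $L$ with the following property. For all $\psi\in\T^{N-1}$ and all signs, any interval of length $L$ contains two points $T_*$, at distance at least $3$ from each other and from its ends, such that, modulo $2\pi$,
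\[\psi_2+\varpi_2T_*=\phi_2,\qquad|\psi_k+\varpi_kT_*-\phi_k^{\varsigma_k}|\le\varrho/2\quad(k\ge3).\]
Let $\varrho'=\min\big(1,\varrho/(2\max_k\varpi_k)\big)$.

Take $T_0$ large, and apply Lemma~\ref{return} with $w=e^{-T_0-L}$ and $\iota=e^{-T_0}$. Below, $o(1)$ refers to $T_0\to\infty$, and all bounds are uniform in $\Gamma$ and $T_0$. Let $\psi$ be the value of $\Im\chi$ at $\Gamma(T_0)$. Along $\Gamma$ we have $|z_2|^2=1-e^{-T}-\sum_{k\ge3}|z_k|^2$. So $|z_2|=1+o(1)$, and the whole of $\chi$ has Lipschitz constant $o(1)$. Since $\cP_0\Gamma(T)=(V_ke^{i\varpi_kT}z_k)_k$, the curve $\cP\Gamma$ has a bounded Lipschitz constant $C$ in the variables $\chi$, and
\begin{align*}
W(\cP\Gamma(T))&=h(\psi_2+\varpi_2T)+o(1)&&\text{in Lipschitz norm},\\
\log(|z_k'|/|z_k|)&=\log|V_ke^{i(\psi_k+\varpi_kT)}|+o(1)&&\text{uniformly}.
\end{align*}

On the interval $|T-T_*|\le\varrho'$, property (3) follows. On the same interval, $W\circ\cP\Gamma$ is monotone with slope at least $\gamma_0\varpi_2$ in absolute value, and its range contains a fixed neighbourhood of $0$. Let $J$ be the subinterval on which it takes values in $[e^{-T_0-L},e^{-T_0}]$. Then $|dT'/dT|\ge\gamma_0\varpi_2e^{T_0}$ almost everywhere on $J$, which gives (1). As a function of $T'$, the image curve has Lipschitz constant at most $Ce^{-T_0}/(\gamma_0\varpi_2)\le e^{-T_0/2}$, which gives (2).
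\end{proof}

\section{Large time behavior and non-integrability}\label{s7}
All the constants of Lemma~\ref{curves} are now fixed. Let $\bar t$ be an upper bound for the return time.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $c_*=\min(1,\gamma_0/\bar t\,)$, let $g\ge0$ be $c_*$--Lipschitz, and fix an initial time $t_0$. Let $\Gamma_0$ be a flat curve on which $\Im\chi_2$ is constant and $\chi_k=-K-g(t_0)$ for $k\ge3$. The constant $K$ is chosen below. As long as the curves remain thin, Lemma~\ref{curves} produces nested compact intervals $I=I_0\supset I_1\supset\cdots$ such that $\Gamma_n=\cP^n\Gamma_0(I_n)$ is flat. The signs at each step are at our disposal.

For a point of $I_n$, let $t_n$ be the time of its $n$-th return and $z^{(n)}$ its position at that time. For $j\le n$, the set $\cP^j\Gamma_0(I_n)$ is an arc of $\Gamma_j$ of length $O(2^{j-n})$. Since the return time has bounded gradient, the oscillation of $t_n$ on $I_n$ is bounded independently of $n$. Hence the errors
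\[\mathsf e_{k,n}=\log|z_k^{(n)}|+K+g(t_n),\qquad k\ge3,\]
have oscillation at most $D$ on $I_n$, where $D$ does not depend on $n$, $g$, $t_0$ or $K$.

At step $n$, choose $\varsigma_k=-1$ if $\mathsf e_{k,n}$ is positive somewhere on $I_n$, and $\varsigma_k=+1$ otherwise. Since $|g(t_{n+1})-g(t_n)|\le\gamma_0$, we have on $I_{n+1}$
\[0\le\varsigma_k(\mathsf e_{k,n+1}-\mathsf e_{k,n})\le\Delta:=\gamma_0+1/\gamma_0 .\]
In the first case $\mathsf e_{k,n}\ge-D$ on $I_n$, and in the second $\mathsf e_{k,n}\le0$ on $I_n$. Starting from $\mathsf e_{k,0}=0$, we get $|\mathsf e_{k,n}|\le D+\Delta$ by induction. Take $K=T_0+D+\Delta$. As $g\ge0$, each $\Gamma_n$ is then thin, so the construction never stops.

A point of $\bigcap_nI_n$ gives a solution of \eqref{red} on $[t_0,\infty)$ which stays in a fixed compact subset of $\mathcal B$. The functions $\log|\zeta_k|$ are uniformly Lipschitz in $t$, and the return times are bounded. Therefore
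\begin{equation}\label{track}
|\zeta_1(t)|\simeq|\zeta_2(t)|\simeq1,\qquad|\zeta_k(t)|\simeq e^{-g(t)}\quad(k\ge3)
\end{equation}
for all $t\ge t_0$, with constants independent of $g$ and $t_0$.

Let $t_0\to-\infty$ along a sequence for which $\zeta(0)$ converges. The limit solution is global and satisfies \eqref{track} on $\R$. By \eqref{comp} and Proposition~\ref{real}, it comes from a solution $u$ of \eqref{eq} in $\cL_\mu$, with mass $Q$ and $\cH=\eps^2$. Since $\min_{k\ge1}|\xi_k(t)|\simeq e^{-g(t)}$, Proposition~\ref{norm} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The two conditions are necessary, by conservation of mass and \eqref{apriori}. Conversely, suppose that they hold. Interpolating $\log(h/\inf h)$ linearly between the integers, we find a Lipschitz function $g\ge0$ with $h\simeq e^{(2s-1)g}$. For large $\lambda$, the function $g(t/\lambda^2)$ is $c_*$--Lipschitz. Let $u\in\cL(3)$ be the solution which Theorem~\ref{thmB} associates with it, for $F(r)=\beta r^2/2$. Then $\lambda u(\lambda^2t)$ solves \eqref{cubic} and has the required norm.
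\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Run the above construction with $g=0$, using both intervals of Lemma~\ref{curves} at each step. We get $2^n$ forward orbits of $\cP$ which stay in the compact set
\[\big\{T\in I,\ \big|\log|z_k|+K\big|\le D+\Delta\ \text{ for }k\ge3\big\}.\]
For any two of them, the $T$--coordinates differ by at least $1$ at one of the first $n$ steps. So $\cP$ has entropy at least $\log2$ on the maximal invariant subset of this set. The return time is bounded, so the flow \eqref{red} has positive entropy on the corresponding compact invariant set. This remains true after the finite quotient by the signs of the $\zeta_k$.

By Propositions~\ref{real} and~\ref{norm}, the functions $u\in\cL_\mu$ lying over that set form a compact invariant subset of $\cL(N)$, which has it as a factor. The flow of \eqref{eq} therefore has positive entropy on this subset.

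(2) Let $N=2$, and let $\cI$ be a function as in the statement. By Theorem~\ref{GG}, $\cI$ does not depend on the angles $\theta_1,\theta_2$. It is also invariant under $u\mapsto e^{i\psi}u$. By Proposition~\ref{real}, it induces an analytic function of $(Q,\mu_1,\mu_2,\zeta)$ on $\{\zeta_1\zeta_2\ne0\}$. This function is even in each $\zeta_k$ and is conserved by \eqref{red}.

Consider it on the annulus $\mathcal A=\{T\in I\}\subset\Sigma$, with coordinates $T$ and $\Im\chi_2$. Its oscillation on $\Gamma_n$ equals its oscillation on $\Gamma_0(I_n)$, which tends to $0$. By the Arzel\`a--Ascoli theorem, there is a flat curve on which $\cI$ equals a constant $\cI_0$. Apply Lemma~\ref{curves} $n$ times to this curve. As $\cP$ is injective, we get $2^n$ disjoint flat curves on which $\cI=\cI_0$. So $\cI-\cI_0$ has infinitely many zeros on each circle $T=\mathrm{const}$. By analyticity, it vanishes on $\mathcal A$.

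This argument uses only the $C^1$ closeness of $\cP$ to $\cP_0$ on the compact set $\mathcal A$. That closeness persists under small changes of $(Q,\mu_1,\mu_2,\cH)$. Hence $\cI$ is a function of these four quantities on a nonempty open subset of $\cL(2)$. On this subset,
\[d\cI\wedge dE\wedge dQ\wedge d\Tr K_u^2\wedge d\Tr K_u^4=0 .\]
By analyticity and connectedness, the same identity holds on all of $\cL(2)$.
\end{proof}

\section{Perspectives}\label{s8}
Theorem~\ref{thmA} covers every nonlinear $F$, whereas Theorems~\ref{thmB} and~\ref{thmC} need $F'$ to be positive somewhere. If $F'\le0$ everywhere, the equilibrium of Section~\ref{s5} has no hyperbolic direction. We expect the resonant orbit of Section~\ref{s4} to play its role in that case, but we have not proved this. Likewise, for $N\ge3$ we have proved positive entropy on $\cL(N)$, but not the absence of further analytic conservation laws.

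Xu \cite{X2} also asked whether exponential growth is generic. In the sense of measure on $\cL(N)$ it is not, whatever $F$ is. Indeed, consider an invariant set on which $Q$ is bounded and $\mu$ stays in a compact set of distinct positive values. By \eqref{det} and Theorem~\ref{GG}, the part of it where $|a_k|^2<\ell$ has Liouville measure $O(\ell|\log\ell|^N)$. This measure is invariant, so the Borel--Cantelli lemma, Proposition~\ref{norm} and \eqref{apriori} give
\[\|u(t)\|_{H^s}=O\big(|t|^{s-\frac12+\epsilon}\big),\qquad|t|\to\infty,\]
for every $\epsilon>0$ and almost every datum in $\cL(N)$. Whether unbounded orbits are Baire generic among smooth data, as they are for $F=0$ \cite{GG3}, is not decided here for nonlinear $F$.

\end{document}
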